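\documentclass[12pt]{article}
\usepackage{enumerate,amsfonts,amsmath,amssymb,amsthm}

\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\T{\mathfrak{T}}
\def\B{\mathfrak{B}}
\def\A{\mathfrak{A}}
\def\M{\mathfrak{M}}
\def\N{\mathfrak{N}}
\def\la{\lambda}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Boundary conditions for quantum dynamical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum master equation with unbounded coefficients need not determine a semigroup of quantum channels: the system may reach a boundary in finite time and return from it. In this paper we describe all the ways of returning. We show that the boundary is a von Neumann algebra and that all trace preserving extensions of the minimal solution are given by one resolvent formula, whatever the size of the boundary. We then prove a GKLS theorem for the boundary: every bounded boundary operator, over any von Neumann algebra, comes from a Lindblad evolution running in a local time. A local time also exists for unbounded boundary operators if the boundary is commutative, and a finite-dimensional boundary leads to an explicit list of solutions. The resolvent formula applies to every semigroup obeying a linear speed limit in an energy-constrained diamond norm, and it suffices to check this limit on one pure state. As an example we find all Markovian dynamics generated by a symmetric Hamiltonian with finite deficiency indices.
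\end{abstract}

\section{Introduction}

A norm continuous semigroup of quantum channels is the exponential of a generator of the GKLS form
\begin{equation}\label{gkls}
S(\rho)=\sum_kV_k\rho V_k^*+K\rho+\rho K^*
\end{equation}
\cite{GKS,Lind}. Most models of infinite-dimensional open systems lead to semigroups which are only strongly continuous, the quantum dynamical semigroups (QDS). Their description is a long-standing problem \cite{D79,SHW}. The energy-constrained diamond (ECD) norms \cite{SCT,Win} give quantitative control of such semigroups \cite{BD}. Shirokov and Holevo \cite{SH} found the conditions under which a generator given by (\ref{gkls}) on the states of finite energy is the derivative of the semigroup in these norms.

Even under these conditions the expression (\ref{gkls}) need not determine the dynamics. The minimal solution of the master equation may lose probability \cite{D77,CF}. The system then reaches a ``boundary'' in finite time, and one has to say how it comes back. Holevo identified the missing datum as a noncommutative boundary condition \cite{H-cov}. He \cite{H-exc} and Bhat and Parthasarathy \cite{BP} constructed solutions in which the system jumps back from the boundary at once. This is the source of the non-standard generators in \cite{H-sing,SHW}. These works leave open the question of what the general solution is.

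For Markov chains and diffusions this question goes back to Feller \cite{Fel} and Wentzell \cite{Wen}. The answer was developed by Chung, Dynkin, Sato and Ueno, Motoo and others \cite{Chung,Dyn,SU,Mot}. A solution consists of a Markov process on the boundary, which runs in its own ``local'' time, and of excursions into the interior. There may be infinitely many excursions in a finite time, as in reflection.

The closest noncommutative results concern the case where the minimal evolution is the shift on $L^2(\mathbb{R}_+)\otimes\K$. Powers \cite{Pow} encoded its extensions, the CP-flows, by boundary weight maps subject to a nonlinear positivity condition. For $\dim\K<+\infty$ the structure of these maps was analyzed by Jankowski, Markiewicz and Powers \cite{JMP}, who already use the Choi--Effros product and inverses of conditionally negative maps. Their analysis depends on finite dimension.

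The classical proofs meet a definite obstacle in the quantum case. They produce the local time by dividing the boundary condition by the rate of excursions, which is a function on the boundary. In the quantum case this rate is an operator, and division by a non-central operator destroys the GKLS form.

The aim of this paper is to construct the boundary theory for an arbitrary minimal evolution. In Section 3 we define the boundary as a von Neumann algebra and obtain a resolvent formula for \emph{all} trace preserving extensions (Theorem \ref{T1}). In Section 4 we overcome the above obstacle. For a bounded boundary operator we show that the rate of excursions is asymptotically a central multiple of one fixed operator. This gives a local time and the GKLS form of the boundary dynamics, with no restriction on the dimension or the type of the algebra (Theorem \ref{T2}). For commutative boundaries we remove the boundedness assumption, and for finite-dimensional ones we list all the solutions. In Section 5 we show that every QDS whose generator is defined on the states of finite energy, and more generally every QDS under which one pure state moves at finite speed, is a GKLS evolution with a boundary condition (Theorem \ref{T3}). Examples are considered in Section 6.

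\section{Preliminaries}

\subsection{Basic notations}

Throughout, $\H$ is a separable Hilbert space, and $\B(\H)$ and $\T(\H)$ are the spaces of bounded and of trace-class operators. We write $I$ for the unit of $\B(\H)$ and $1$ for the units of other von Neumann algebras. ``Completely positive'' is abbreviated to CP, and $\Lambda\succeq\Lambda'$ means that $\Lambda-\Lambda'$ is CP. Composition of maps is written as a product.

A \emph{dynamical semigroup} is a strongly continuous semigroup $\Phi_t$ of trace non-increasing CP maps of $\T(\H)$. It is a \emph{QDS} if it preserves the trace. We take resolvents in the Heisenberg picture:
$$
R_\la(X)=\int_0^{+\infty}e^{-\la t}\Phi_t^*(X)\,dt,\qquad \la>0.
$$
By the Hille--Yosida theorem and the formula $\Phi_t=\lim_n[(n/t)(R_{n/t})_*]^n$ \cite{EN}, normal CP maps $R_\la$ form the resolvent of a QDS if and only if
\begin{equation}\label{res}
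R_\la=R_\mu(\id+(\mu-\la)R_\la),\qquad \la R_\la(I)=I,
\end{equation}
and the preadjoints $\la(R_\la)_*$ tend strongly to $\id$ as $\la\to+\infty$.

\begin{definition}
An \emph{extension} of a dynamical semigroup $\Phi^0_t$ is a QDS $\Phi_t$ such that $\Phi_t\succeq\Phi^0_t$ for all $t$.
\end{definition}

By the same formula this relation is equivalent to $R_\la\succeq R^0_\la$ for all $\la$.

For a bounded Hermitian preserving map $A$ of a von Neumann algebra put
$$
D_A(x,y)=A(x^*y)-x^*A(y)-A(x^*)y+x^*A(1)y,\qquad D_A(x)=D_A(x,x).
$$
The maps $e^{sA}$, $s\geq0$, are CP if and only if the kernel $D_A$ is positive definite \cite{Lind,EL}. We then call $A$ a \emph{Lindblad generator}. These are exactly the maps $A(x)=\Psi(x)+k^*x+xk$ with a CP map $\Psi$ \cite{CE}. Pointwise weak$^*$ limits of Lindblad generators are Lindblad generators, and
\begin{equation}\label{ccp}
y^*A(x^*x)y=y^*D_A(x)y\geq0\quad\textrm{if}\quad xy=0.
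\end{equation}

A positive operator $G$ is \emph{discrete} if it has an orthonormal eigenbasis with eigenvalues $0=E_0\leq E_1\leq\dots$ tending to $+\infty$. The ECD norm $\|\Lambda\|^G_{\diamond,E}$ is the supremum of $\|\Lambda\otimes\id(\rho)\|_1$ over pure states $\rho$ of the system and a reference system such that $\Tr\rho\,(G\otimes I)\leq E$.

\subsection{Master equations and minimal solutions}

A \emph{GKLS pair} consists of the generator $K$ of a strongly continuous contraction semigroup $C_t$ on $\H$ and of operators $V_k$ defined on $\D(K)$ such that
$$
\sum_k\|V_k\varphi\|^2\leq-2\Re\ip{\varphi}{K\varphi},\qquad\varphi\in\D(K).
$$
It is \emph{conservative} if equality holds. For $\varphi,\psi\in\D(K)$ the expression (\ref{gkls}) is read as
\begin{equation}\label{form}
S(\kb{\psi}{\varphi})=\sum_k\kb{V_k\psi}{V_k\varphi}+\kb{K\psi}{\varphi}+\kb{\psi}{K\varphi}.
\end{equation}
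Let $S^K$ and $R^K_\la$ be the generator and the resolvent of the \emph{no-event semigroup} $\rho\mapsto C_t\rho C_t^*$. Define normal CP maps $Z_\la$ by
$$
\ip{\varphi}{Z_\la(X)\psi}=\int_0^{+\infty}e^{-\la t}\sum_k\ip{V_kC_t\varphi}{XV_kC_t\psi}\,dt.
$$
Then $R^0_\la=\sum_{n\geq0}Z_\la^nR^K_\la$ is the resolvent of a dynamical semigroup whose generator extends (\ref{form}). It is called the \emph{minimal semigroup} of the pair \cite{D77,SHW}.

If the pair is conservative, then $Z_\la^n(I)$ decreases to $I-\la R^0_\la(I)$ \cite{CF}. In this case the extensions of the minimal semigroup $\Phi^0_t$ are exactly the QDS whose generators extend (\ref{form}), i.e. the trace preserving solutions of the master equation. Indeed, every solution dominates the minimal one \cite{H-cov}. Conversely, for an extension $\Phi_t$ and $\rho=\kb{\varphi}{\varphi}$, $\varphi\in\D(K)$, the positive operator $\Phi_t(\rho)-\Phi^0_t(\rho)$ has trace $o(t)$.

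We will use the following identity, obtained by differentiating $e^{-\la t}\ip{C_t\varphi}{XC_t\psi}$:
\begin{equation}\label{int}
\ip{\varphi}{X\psi}=\int_0^{+\infty}e^{-\la t}\,\Tr X(\la-S^K)(\kb{C_t\psi}{C_t\varphi})\,dt,\qquad\varphi,\psi\in\D(K).
\end{equation}

\subsection{Tail algebras}

Let $T_{\la,\mu}$, $\la,\mu>0$, be linear maps of a von Neumann algebra $\A$ such that $T_{\la,\la}=\id$ and $T_{\la,\mu}T_{\mu,\nu}=T_{\la,\nu}$ for all $\la,\mu,\nu$. Assume that $T_{\la,\mu}$ is normal and CP for $\la\leq\mu$. A family $x_\la$ of elements of $\A$, or of maps into $\A$, is \emph{compatible} if $x_\la=T_{\la,\mu}x_\mu$. The next lemma is a version of the construction of noncommutative Poisson boundaries \cite{Izu}.

\begin{lemma}\label{tail}
For any compatible family $e_\la\geq0$ there are a von Neumann algebra $\A_\infty$ and a compatible family of injective normal CP maps $\pi_\la:\A_\infty\to\A$ with $\pi_\la(1)=e_\la$ having the following property.

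Let $Y_\la$ be a compatible family of normal maps from a von Neumann algebra into $\A$. If, for some $c$ and all large $\la$, the map $Y_\la$ is CP and $Y_\la(1)\leq ce_\la$, then $Y_\la=\pi_\la Y$ for a normal CP map $Y$.

If $\A$ is commutative, so is $\A_\infty$.
\end{lemma}

\emph{Proof.} For $n\in\mathbb{N}$ let $s_n$ be the support of $e_n$ and $\A_n=s_n\A s_n$. The map $\gamma_n(y)=e_n^{1/2}ye_n^{1/2}$ is injective on $\A_n$ and carries the order interval $[0,s_n]$ onto $[0,e_n]$. So any normal CP map $Y$ into $\A$ with $Y(1)\leq ce_n$ equals $\gamma_nY'$ for a unique bounded map $Y'$ into $\A_n$. Testing on vectors from the range of $e_n^{1/2}$ shows that $Y'$ is normal and CP. In particular, $T_{n,n+1}\gamma_{n+1}=\gamma_nt_n$ with normal unital CP maps $t_n$.

Let $\A_\infty$ be the fixed space of the normal unital CP map $(y_n)\mapsto(t_ny_{n+1})$ of $\bigoplus_n\A_n$. It is weak$^*$ closed. It is also the range of a unital CP projection $\mathbb{E}$, namely of a cluster point of the Ces\`aro means of this map. By the Choi--Effros theorem \cite{ChE} the product $\mathbb{E}(xy)$ makes $\A_\infty$ a $C^*$-algebra with the inherited norm and matrix order. Being a dual space, it is a von Neumann algebra with the inherited weak$^*$ topology. It is commutative if $\A$ is.

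Put $\pi_\la(y)=T_{\la,n}\gamma_n(y_n)$ for any $n\geq\la$. If $\pi_\la(y)=0$, then $\gamma_n(y_n)=T_{n,\la}\pi_\la(y)=0$ for all $n$, so $y=0$. Finally, the assumptions on $Y_\la$ pass from large $\la$ to all $\la$ by compatibility. Hence $Y_n=\gamma_nY_n'$, and $Y=(Y'_n)$ is the required map. $\square$

\section{The exit algebra and the resolvent formula}

In this section and the next one $\Phi^0_t$ is an \emph{arbitrary} dynamical semigroup which does not preserve the trace. Its generator and resolvent are $S^0$ and $R^0_\la$. By the resolvent identity
$$
T_{\la,\mu}=\id+(\mu-\la)R^0_\la\quad\textrm{and}\quad e_\la=I-\la R^0_\la(I)
$$
satisfy the assumptions of Lemma \ref{tail}. We call the resulting algebra the \emph{exit algebra} of $\Phi^0_t$ and denote it by $\M$. The maps $\pi_\la$ are denoted by $P_\la:\M\to\B(\H)$. One may think of $P_\la(b)$ as the observable $b$ measured at the moment $\tau$ of exit and weighted by $e^{-\la\tau}$. Since $(\la-\nu)R^0_\la P_\nu=P_\nu-P_\la$, we have
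\begin{equation}\label{three}
(\la-\nu)T_{\la,\mu}P_\nu=(\mu-\nu)P_\nu+(\la-\mu)P_\la.
\end{equation}

The exit algebra can be computed from the master equation. Following \cite{SHW}, let the \emph{exit space} $\E$ of $K$ be the Hilbert space with a linear map $j:\D(K)\to\E$ of dense range such that $\|j\varphi\|^2=-2\Re\ip{\varphi}{K\varphi}$.

\begin{property}\label{exit}
{\rm A)} If $\Phi^0_t$ is a no-event semigroup, then $\M=\B(\E)$ and
\begin{equation}\label{P-ne}
\ip{\varphi}{P_\la(b)\psi}=\int_0^{+\infty}e^{-\la t}\ip{jC_t\varphi}{b\,jC_t\psi}\,dt,\qquad\varphi,\psi\in\D(K).
\end{equation}

{\rm B)} If $\Phi^0_t$ is the minimal semigroup of a conservative pair, then $P_\la$ is a bijection of $\M$ onto the deficiency space
$$
\mathfrak{D}_\la=\{X\in\B(\H)\,|\,\Tr X(\la-S)(\kb{\psi}{\varphi})=0\ \textrm{ for all }\varphi,\psi\in\D(K)\}.
$$
\end{property}

\emph{Proof.} For $\rho\in\D(S^0)$ we have
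\begin{equation}\label{flux}
\Tr T_{\la,\mu}(X)(\la-S^0)(\rho)=\Tr X(\mu-S^0)(\rho).
\end{equation}
So $f(b,\rho)=\Tr P_\la(b)(\la-S^0)(\rho)$ does not depend on $\la$. Since $e_\la$, and with it $P_\la(b)$, tends weakly to zero as $\la\to+\infty$, we get
\begin{equation}\label{flux2}
f(b,\rho)=\lim_{\la\to+\infty}\la\,\Tr P_\la(b)\rho,\qquad f(1,\rho)=-\Tr S^0(\rho).
\end{equation}

A) By (\ref{flux2}), $f(b,\kb{\psi}{\varphi})=\ip{j\varphi}{\pi(b)j\psi}$ for a unital CP map $\pi:\M\to\B(\E)$. Let $Y_\la$ be the normal CP map of $\B(\E)$ defined by the r.h.s. of (\ref{P-ne}). Then $P_\la=Y_\la\pi$ by (\ref{int}). We also have
$$
\Tr Y_\la(x)(\la-S^0)(\kb{\psi}{\varphi})=\ip{j\varphi}{xj\psi}.
$$
So the maps $Y_\la$ are injective and, by (\ref{flux}) and (\ref{int}), compatible. Lemma \ref{tail} gives $Y_\la=P_\la Y$. Thus $\pi$ and $Y$ are mutually inverse unital CP maps, hence $*$-isomorphisms.

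B) For $\rho=\kb{\varphi}{\varphi}$, $\varphi\in\D(K)$, the positive functional $f(\cdot,\rho)$ vanishes at $1$. So it is zero, and $P_\la(\M)\subseteq\mathfrak{D}_\la$ by polarization.

If $X\in\mathfrak{D}_\la$, then (\ref{int}) gives
\begin{equation}\label{harm}
X=(\mu-\la)R^K_\mu(X)+Z_\mu(X),\qquad\mu>0.
\end{equation}
Let $X=X^*$. Taking $\mu=\la$ and iterating, we see that the operators $X_\pm=\|X\|e_\la\pm X$ are positive. They lie in $\mathfrak{D}_\la$. Iterating (\ref{harm}) for them with $\mu>\la$, we obtain $X_\pm\geq(\mu-\la)R^0_\mu(X_\pm)$. So the operators $T_{\mu,\la}(X_\pm)$ are positive, and their sum is $2\|X\|e_\mu$. Lemma \ref{tail}, applied to maps defined on $\mathbb{C}$, shows that $X_\pm\in P_\la(\M)$. $\square$\medskip

An \emph{entrance law} with values in a von Neumann algebra $\N$ is a family of normal CP maps $N_\la:\B(\H)\to\N$ such that $N_\la=N_\mu T_{\la,\mu}$ for all $\la,\mu>0$. It describes the excursions from the boundary. The simplest example is $N_\la=\Pi R^0_\la$ with a normal CP map $\Pi$, but in general $\la N_\la(I)$ is unbounded in $\la$. For an entrance law we put
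$$
F_\la=(\la-1)N_\la P_1:\M\to\N.
$$
Applying $N_\mu$ to (\ref{three}) with $\nu=1$, and using $(\la-1)N_\la R^0_1=N_1-N_\la$, we obtain
\begin{equation}\label{F}
F_\la-F_\mu=(\la-\mu)N_\mu P_\la=(\la-\mu)N_\la P_\mu,\qquad F_\la(1)=\la N_\la(I)-N_1(I).
\end{equation}
Thus $F_\la$ increases in the CP order, while $N_\la$ decreases. It follows that
\begin{equation}\label{low}
\la N_\la(I)\geq\min\{1,\la\}\,N_1(I).
\end{equation}

\begin{definition}\label{bs}
A \emph{boundary system} consists of an entrance law with $N_1(I)=1$ and of a linear map $B:\D\to\N$, the \emph{boundary operator}, defined on a subspace $\D\subseteq\M$. It is required that $1\in\D$, that $B(1)=1$, and that for each $\la>0$ the map $B_\la=B+F_\la$ is a bijection of $\D$ onto $\N$ whose inverse $Q_\la$ is normal and CP.
\end{definition}

\begin{theorem}\label{T1}
The extensions of $\Phi^0_t$ are exactly the semigroups with the resolvents
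\begin{equation}\label{krein}
R_\la=R^0_\la+P_\la\,(B+F_\la)^{-1}N_\la,
\end{equation}
where $(N_\la,B)$ runs over all boundary systems. For a given extension the system can be chosen so that $\dim\N\leq\dim\M$ and so that $\N$ is commutative if $\M$ is.
\end{theorem}

In other words, the domain of the generator of $\Phi_t^*$ consists of the operators $R^0_1(X)+P_1(b)$ which satisfy the \emph{boundary condition} $B(b)=N_1(X)$.\smallskip

\emph{Proof.} We use the description of extensions by the families $W_\la$ given in Lemma \ref{first} below.

Given a boundary system, put $W_\la=Q_\la N_\la$ and define $R_\la$ by (\ref{krein}). By (\ref{F}) we have $B_\la(1)=\la N_\la(I)$, so $\la W_\la(I)=1$. Further,
\begin{equation}\label{check}
B_\mu W_\la=N_\la+(\mu-\la)N_\mu P_\la W_\la=N_\mu(\id+(\mu-\la)R_\la).
\end{equation}
Applying $Q_\mu$ we obtain (\ref{W}). So (\ref{krein}) defines an extension.

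Conversely, let $W_\la$ correspond to an extension. Consider the normal maps
$$
\Theta_{\la,\mu}=\id+(\mu-\la)W_\la P_\mu
$$
of $\M$, which are CP for $\la\leq\mu$. Relation (\ref{W}) with $\la$ and $\mu$ interchanged reads
\begin{equation}\label{inter}
\Theta_{\la,\mu}W_\mu=W_\la T_{\mu,\la}.
\end{equation}
Together with (\ref{three}) this gives
$$
\Theta_{\la,\mu}\Theta_{\mu,\nu}=\Theta_{\la,\mu}+(\nu-\mu)W_\la T_{\mu,\la}P_\nu
=\Theta_{\la,\mu}+(\nu-\la)W_\la P_\nu-(\mu-\la)W_\la P_\mu=\Theta_{\la,\nu}.
$$
The elements $f_\la=\Theta_{\la,1}(1)=W_\la T_{1,\la}(I)$ form a compatible family for $\Theta$. They are positive by the first expression for $\la\leq1$ and by the second one for $\la\geq1$. So we can apply Lemma \ref{tail} a second time. We obtain a von Neumann algebra $\N$, commutative if $\M$ is, and injective normal CP maps $Q_\la:\N\to\M$ such that $Q_\la=\Theta_{\la,\mu}Q_\mu$ and $Q_1(1)=1$.

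Fix $\mu$. The maps (\ref{inter}) form a compatible family in $\la$ and are CP for $\la\geq\mu$. The resolvent identity gives $R^0_\mu(I)\leq\max\{1,1/\mu\}R^0_1(I)$. Hence
$$
W_\la T_{\mu,\la}(I)\leq2\max\{1,1/\mu\}f_\la\quad\textrm{for}\quad\la\geq\max\{2,\mu\}.
$$
By Lemma \ref{tail} there is a normal CP map $N_\mu:\B(\H)\to\N$ with $Q_\la N_\mu=W_\la T_{\mu,\la}$ for all $\la$. In particular, $W_\la=Q_\la N_\la$. Since $Q_\la$ is injective, we get $N_\mu=N_\la T_{\mu,\la}$ and $N_1(I)=1$.

Finally, the relation $Q_\la=\Theta_{\la,\mu}Q_\mu$ can be written as
$$
Q_\mu=Q_\la\left(\id+(\la-\mu)N_\la P_\mu Q_\mu\right).
$$
So all the maps $Q_\la$ have the same range $\D\ni1$, and $Q_\la^{-1}=Q_\mu^{-1}+(\la-\mu)N_\la P_\mu$ on $\D$. It remains to put $B=Q_1^{-1}$. $\square$

\begin{lemma}\label{first}
The formula $R_\la=R^0_\la+P_\la W_\la$ is a one-to-one correspondence between the extensions of $\Phi^0_t$ and the families of normal CP maps $W_\la:\B(\H)\to\M$ such that
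\begin{equation}\label{W}
W_\la=W_\mu(\id+(\mu-\la)R_\la),\qquad\la W_\la(I)=1,\qquad\la,\mu>0.
\end{equation}
\end{lemma}

\emph{Proof.} Let $R_\la$ be the resolvent of an extension and $\Delta_\la=R_\la-R^0_\la$. The two resolvent identities give
$$
T_{\mu,\la}\Delta_\la=R_\la-R^0_\mu-(\mu-\la)R^0_\mu R_\la=\Delta_\mu(\id+(\mu-\la)R_\la).
$$
For fixed $\la$ the l.h.s. is a compatible family in $\mu$. The r.h.s. is CP for $\mu\geq\la$ and maps $I$ to $e_\mu/\la$. By Lemma \ref{tail} both sides equal $P_\mu W_\la$ for a normal CP map $W_\la$. In particular, $\Delta_\mu=P_\mu W_\mu$. Now (\ref{W}) and the uniqueness of $W_\la$ follow from the injectivity of $P_\mu$.

Conversely, (\ref{W}) implies that $\la R_\la(I)=\la R^0_\la(I)+e_\la=I$ and
$$
R_\mu(\id+(\mu-\la)R_\la)=R^0_\la+\left[(\mu-\la)R^0_\mu P_\la+P_\mu\right]W_\la=R_\la.
$$
So (\ref{res}) holds. For a state $\rho$ the operator $\la(R_\la-R^0_\la)_*(\rho)$ is positive, and its trace $\Tr\rho e_\la$ tends to zero. Hence $\la(R_\la)_*\to\id$ strongly. $\square$

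\section{Local time and the GKLS form of boundary conditions}

We now show that the positivity condition in Definition \ref{bs} expresses the existence of a Markovian dynamics on the boundary.

\begin{definition}
A \emph{Wentzell system} consists of an entrance law with values in $\N$ for which $N_1(I)$ is invertible, an operator $L$ in $\N$ with $L(1)=-N_1(I)$, and a unital CP map $J:\D(L)\to\M$. It is required that for each $\la>0$ the operator
$$
L_\la=L-F_\la J
$$
generates a weak$^*$ continuous semigroup of normal CP contractions of $\N$ and that $JL_\la^{-1}$ is normal.\footnote{By (\ref{F}) and (\ref{low}), $L_\la(1)=-\la N_\la(I)\leq-\varepsilon$ for some $\varepsilon>0$. So $\|e^{sL_\la}\|\leq e^{-\varepsilon s}$ and $L_\la$ is invertible.}
\end{definition}

The parameter $s$ of the semigroup $e^{sL_\la}$ is the \emph{local time}. This semigroup describes the evolution on the boundary, discounted at the rate $\la$ for the real time spent in excursions.

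\begin{theorem}\label{T2}
{\rm A)} Every Wentzell system defines an extension of $\Phi^0_t$ with the resolvent
\begin{equation}\label{went}
R_\la=R^0_\la+P_\la J\left[\int_0^{+\infty}e^{sL_\la}ds\right]N_\la.
\end{equation}

{\rm B)} Let $(N_\la,B)$ be a boundary system with bounded $B$. Then there are an invertible positive element $a\in\N$, a normal unital CP bijection $J:\N\to\D$ and normal Lindblad generators $L_\la$ on $\N$ such that
\begin{equation}\label{twist}
B_\la J(y)=-a^{1/2}L_\la(y)\,a^{1/2},\qquad y\in\N,\quad\la>0.
\end{equation}
The extension is defined by the Wentzell system $(a^{-1/2}N_\la(\cdot)a^{-1/2},L_1,J)$.\smallskip

{\rm C)} If $\M$ is commutative, then every extension is defined by a Wentzell system with commutative $\N$.
\end{theorem}

Part C is the counterpart of Motoo's theorem \cite{Mot} for a quantum system with a classical boundary. The idea of looking for the boundary generator in the limit $\mu\to+\infty$ of the resolvent parameter comes from the theory of Markov chains \cite{Fel,Chung}.\smallskip

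\emph{Proof.} A) Put $w_\la=(-L_\la)^{-1}N_\la$ and $W_\la=Jw_\la$. Then $W_\la$ is normal and CP, and $\la W_\la(I)=1$. As in (\ref{check}), we have $-L_\mu w_\la=N_\mu(\id+(\mu-\la)R_\la)$. Applying $J(-L_\mu)^{-1}$ we obtain (\ref{W}).\smallskip

The proofs of B and C start from the same construction. The ``rate of excursions''
$$
z_\mu=B_\mu(1)=1+F_\mu(1)
$$
increases with $\mu$, and $z_\mu\geq1$ for $\mu\geq1$. Let $c(g)$ be the least central majorant of a self-adjoint element $g\in\N$ (see Lemma \ref{centre} below). For integer $\mu\geq1$ put
$$
c_\mu=c(z_\mu),\quad a_\mu=c_\mu^{-1}z_\mu,\quad\theta_\mu(y)=Q_\mu(c_\mu y),\quad A_{\la,\mu}=-B_\la\theta_\mu.
$$
The map $\theta_\mu:\N\to\D$ is CP and $\theta_\mu(a_\mu)=1$. By (\ref{F}),
$$
A_{\la,\mu}(y)=(\mu-\la)N_\mu P_\la\theta_\mu(y)-c_\mu y.
$$
Since $c_\mu$ is central, $A_{\la,\mu}$ is a Lindblad generator for $\la\leq\mu$. For $1\leq\la\leq\mu$ the map $\Psi=F_\la\theta_\mu=A_{1,\mu}-A_{\la,\mu}$ is CP and satisfies
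\begin{equation}\label{key}
D_\Psi(x)\leq D_{A_{1,\mu}}(x),\qquad x\in\N.
\end{equation}
This says that the excursions cannot disturb the boundary much, however frequent they are.\smallskip

B) Let $\beta=\|B\|$ and $\kappa=4\beta^2$. We represent $\N$ on a Hilbert space.\smallskip

\emph{Step 1: $z_\mu$ is comparable to $c_\mu$.} Write $z=z_\mu$. The CP map $y\mapsto Q_\mu(z^{1/2}yz^{1/2})$ is unital. Hence
$$
\Lambda(y)=z^{-1/2}F_\mu Q_\mu(z^{1/2}yz^{1/2})z^{-1/2}
$$
is a CP map with $\Lambda(1)=1-z^{-1}$, and
$$
\|z^{1/2}(y-\Lambda(y))z^{1/2}\|=\|BQ_\mu(z^{1/2}yz^{1/2})\|\leq\beta\|y\|.
$$
Let $(r,s)$ be a transition of $z$ in the sense of Lemma \ref{centre}, realized by $u$ and $\xi$. Put $x=\|z^{-1/2}\xi\|\geq r^{-1/2}$. By the Schwarz inequality, $\|\Lambda(u)\xi\|^2\leq\ip{\xi}{\Lambda(1)\xi}=1-x^2$. Therefore
$$
x^2/2\leq1-\sqrt{1-x^2}\leq|\ip{u\xi}{(u-\Lambda(u))\xi}|\leq\beta\,\|z^{-1/2}u\xi\|\,x\leq\beta s^{-1/2}x.
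$$
This gives $s\leq\kappa r$, and Lemma \ref{centre} shows that $c_\mu\leq\kappa z_\mu$. Thus
\begin{equation}\label{bounds}
\kappa^{-1}\leq a_\mu\leq1,\qquad\theta_\mu(1)\leq\kappa,\qquad\|A_{1,\mu}\|\leq\beta\kappa.
\end{equation}

\emph{Step 2: $a_\mu$ stabilizes where the rate is large.} Let $1\leq\la\leq\mu$ and let $\Psi=U^*\pi(\cdot)U$ be a Stinespring representation of the map in (\ref{key}). Since $D_\Psi(x)=(\pi(x)U-Ux)^*(\pi(x)U-Ux)$, we get
$$
\|\pi(x)U-Ux\|\leq\delta\|x\|,\qquad\delta=2\sqrt{\beta\kappa}.
$$
Put $g=\Psi(1)=U^*U$. Then $g\leq\kappa F_\la(1)\leq\kappa c_\la$. For a transition $(r,s)$ of $g$ we have
$$
\sqrt{s}\leq\|Uu\xi\|\leq\|\pi(u)U\xi\|+\delta\leq\sqrt{r}+\delta.
$$
So Lemma \ref{centre} gives
$$
0\leq c(g)-g\leq2\delta g^{1/2}+\delta^2\leq(2\delta\sqrt{\kappa}+\delta^2)\,c_\la^{1/2}.
$$
Since $\Psi(a_\mu)=F_\la(1)=z_\la-1$, we have
$$
z_\la-c(g)a_\mu=1+(g-c(g))a_\mu+U^*(\pi(a_\mu)U-Ua_\mu).
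$$
Multiply this by $c_\la^{-1/2}$ and use $\|c_\la^{-1/2}U^*\|\leq\sqrt{\kappa}$. As the l.h.s. is self-adjoint, we obtain
$$
\pm(z_\la-c(g)a_\mu)\leq\kappa_1c_\la^{1/2},\qquad\kappa_1=1+3\delta\sqrt{\kappa}+\delta^2.
$$
Since $c(a_\mu)=1$, comparing the least central majorants of $z_\la$ and $c(g)a_\mu$ gives $\pm(c_\la-c(g))\leq\kappa_1c_\la^{1/2}$. The last two inequalities imply
\begin{equation}\label{cauchy}
\pm(a_\la-a_\mu)\leq2\kappa_1c_\la^{-1/2},\qquad1\leq\la\leq\mu.
\end{equation}

\emph{Step 3: passage to the limit.} Suppose that a bounded net $b_k\in\D$ converges weakly$^*$ to $b$. Every cluster point $y$ of the bounded net $B(b_k)$ satisfies $Q_1(y)=b$. So $b\in\D$ and $B(b_k)\to B(b)$.

Let $\theta$ and $a$ be the (pointwise) weak$^*$ limits of $\theta_\mu$ and $a_\mu$ along a free ultrafilter on $\mathbb{N}$. By (\ref{bounds}) and the above observation, $\theta$ is a CP map of $\N$ into $\D$, $\kappa^{-1}\leq a\leq1$, and
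$$
A_\la=-B_\la\theta=\lim_\mu A_{\la,\mu}
$$
is a Lindblad generator for every $\la>0$.

We show that $\theta$ is normal. Let a net of projections $p_k$ decrease to zero and let $b=\lim_k\theta(p_k)\geq0$. By (\ref{ccp}), $(1-p_i)A_1(p_k)(1-p_i)\geq0$ for $k\geq i$. Passing to the limit in $k$ and then in $i$, we get $B(b)\leq0$. Hence $b=Q_1B(b)\leq0$, so $b=0$. Thus $\theta$ is normal, and so are the maps $A_\la$.\smallskip

\emph{Step 4: $\theta(a)=1$.} The central elements $c_\la^{-1}$ decrease to some $d\geq0$. Fix $\varepsilon>0$ and let $p$ be the spectral projection of $d$ for $(\varepsilon,+\infty)$. Since $pz_\la\leq pc_\la\leq1/\varepsilon$, the elements $pz_\la$ increase to some $z_\infty$. For $\mu\geq\la$ we have
$$
pz_\la d\leq pa_\mu\leq z_\infty c_\la^{-1},
$$
while $(1-p)a_\mu$ is controlled by (\ref{cauchy}). The limit $a$ obeys the same bounds. Hence
$$
\pm(a-a_\mu)\leq r_\la\doteq z_\infty c_\la^{-1}-pz_\la d+4\kappa_1(1-p)c_\la^{-1/2},\qquad\mu\geq\la.
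$$
Applying $\theta_\mu$ and passing to the limit in $\mu$, we get $\pm(\theta(a)-1)\leq\theta(r_\la)$. The bounded sequence $r_\la$ converges strongly to $4\kappa_1(1-p)d^{1/2}\leq4\kappa_1\sqrt{\varepsilon}$. By the normality of $\theta$ we obtain $\|\theta(a)-1\|\leq4\kappa\kappa_1\sqrt{\varepsilon}$, and $\varepsilon$ is arbitrary.\smallskip

Now put
$$
J(y)=\theta(a^{1/2}ya^{1/2}),\quad L_\la(y)=a^{-1/2}A_\la(a^{1/2}ya^{1/2})a^{-1/2},\quad N'_\la=a^{-1/2}N_\la(\cdot)a^{-1/2}.
$$
Then $J$ is normal, unital and CP, and (\ref{twist}) holds. The semigroup $e^{sL_\la}$ is obtained from $e^{sA_\la}$ by the same conjugations, so it is normal and CP. By (\ref{twist}), $L_\la=L_1-(\la-1)N'_\la P_1J$ and $L_\la(1)=-\la N_\la'(I)$. So we have a Wentzell system. In particular, $L_\la$ is invertible. Now (\ref{twist}) shows that $J$ is a bijection onto $\D$ and that $J(-L_\la)^{-1}N'_\la=Q_\la N_\la$.\medskip

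C) Take a boundary system with commutative $\N$. Then $c_\mu=z_\mu$, the map $\theta_\mu$ is unital, and its inverse is $\Gamma_\mu=z_\mu^{-1}B_\mu:\D\to\N$. For $\mu\geq\la$ we have $A_{\la,\mu}(1)=-z_\la\leq-\varepsilon_\la$, where $\varepsilon_\la=\min\{1,\la\}$. So the maps
$$
\Omega_{\la,\mu}(\alpha)=(\alpha-A_{\la,\mu})^{-1},\qquad\alpha\geq0,
$$
are positive and have norm at most $1/(\alpha+\varepsilon_\la)$. Note that $\Omega_{\la,\mu}(0)=\Gamma_\mu Q_\la$.

Since $P_1$ is injective, $\M$ has a faithful normal state $\omega$. Then $m=\omega Q_1$ is a faithful normal state, and $\N=L^\infty(m)$. In the rest of the proof convergence in $\N$ means $L^1(m)$-convergence of a norm bounded sequence. Normal positive maps of $\N$ preserve it.\smallskip

\emph{Step 1: $\Gamma_\mu(b)$ converges for every $b\in\D$.} We may assume that $b=Q_1(x)$ with $0\leq x\leq1$. Then
$$
y_\mu\doteq\Gamma_\mu(b)=z_\mu^{-1}(x+F_\mu(b))=\Omega_{1,\mu}(0)(x)
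$$
lies between $0$ and $1$. Both $z_\mu$ and $F_\mu(b)$ increase, so $y_\mu$ converges almost everywhere on the set where $z_\mu$ is bounded. Let $\chi$ be the indicator of the complement of this set.

For $1\leq\la\leq\mu$ take $\Psi$ from (\ref{key}). We have $\Psi(y_\mu)=F_\la(b)$, $\Psi(1)=z_\la-1$ and $mA_{1,\mu}=-\omega\theta_\mu$. Hence
$$
m(D_\Psi(y_\mu))\leq m\left(A_{1,\mu}(y_\mu^2)+2xy_\mu-y_\mu^2\right)\leq1.
$$
The Cauchy--Schwarz inequality gives $|\Psi(y_\mu)-\Psi(1)y_\mu|^2\leq\Psi(1)D_\Psi(y_\mu)$, and
$$
z_\la(y_\la-y_\mu)=x-y_\mu+\Psi(y_\mu)-\Psi(1)y_\mu.
$$
It follows that $m(\chi|y_\la-y_\mu|)\leq m(\chi z_\la^{-1})+m(\chi z_\la^{-1})^{1/2}$, which tends to zero as $\la\to+\infty$. We denote the limit of $\Gamma_\mu(b)$ by $\Gamma(b)$.\smallskip

\emph{Step 2: the resolvents converge.} We have $Q_1=\theta_\mu\Omega_{1,\mu}(0)$ and $e^{sA_{1,\mu}}(1)=e^{-s}$. So, for $x\geq0$ and any $\tau>0$,
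$$
m(\Omega_{1,\mu}(0)x)=\int_0^{+\infty}s\,\omega\theta_\mu(e^{sA_{1,\mu}}x)\,ds\leq\tau\,m(x)+(\tau+1)e^{-\tau}\|x\|.
$$
This bound is uniform in $\mu$. With Step 1 it shows that the following statement holds for $\la=1$ and $\alpha=0$:\smallskip

$(*)$ there is a normal map $\Omega_\la(\alpha)$ such that $\Omega_{\la,\mu}(\alpha)x_\mu\to\Omega_\la(\alpha)x$ whenever $x_\mu\to x$.\smallskip

\noindent It holds for $\alpha=0$ and any $\la$, because $\Omega_{\la,\mu}(0)=\Omega_{1,\mu}(0)(\id-F_\la Q_\la)$. By the Neumann series, its validity at $\alpha$ implies its validity on $[\alpha,\alpha+\varepsilon_\la)$. So $(*)$ holds for all $\alpha\geq0$. The limits $\Omega_\la(\alpha)$ are positive, satisfy the resolvent identity in $\alpha$ and the same norm bound, and $\Omega_\la(0)=\Gamma Q_\la$.\smallskip

\emph{Step 3: the boundary semigroup.} The maps
$$
\Sigma(\alpha)=Q_\la(\id-\alpha\Omega_\la(\alpha))=\lim_\mu\theta_\mu\Omega_{\la,\mu}(\alpha)
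$$
are positive, hence CP, and have norm at most $1/\alpha$. If $\Omega_\la(0)x=0$, then $Q_\la x=\Sigma(\alpha)x$ for all $\alpha$, so $x=0$. Thus $\Gamma$ is injective.

Put $J=\Gamma^{-1}$ and $L_\la=-B_\la J$ on $\Gamma(\D)$. Then $(\alpha-L_\la)^{-1}=\Omega_\la(\alpha)$. The preadjoints of these injective maps have dense range in $L^1(m)$. By the Hille--Yosida theorem they form the resolvent of a strongly continuous semigroup of positive contractions, and $L_\la$ generates the dual semigroup. We have $\Sigma(\alpha)=J\Omega_\la(\alpha)$, so for $y\in\Gamma(\D)$
$$
\|J(y)-\alpha\Sigma(\alpha)y\|=\|\Sigma(\alpha)L_\la y\|\to0\quad\textrm{as}\quad\alpha\to+\infty.
$$
Hence $J$ is CP. Finally, $J(1)=1$ and $J(-L_\la)^{-1}=Q_\la$. $\square$

\begin{lemma}\label{centre}
Every self-adjoint element $g$ of a von Neumann algebra $\N$ has a least central majorant $c(g)$. The map $c$ is monotone, and $c(hg+h')=hc(g)+h'$ for central self-adjoint $h,h'$ with $h\geq0$.

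Let $g\geq0$. Call a pair $(r,s)$ of nonnegative numbers a {\rm transition} of $g$ if some partial isometry $u\in\N$ maps a unit vector $\xi$ from the spectral subspace of $g$ for $[0,r]$ to a unit vector from the spectral subspace for $[s,+\infty)$. If $f\geq0$ is continuous and $s\leq f(r)$ for all transitions, then $c(g)\leq f(g)$.
\end{lemma}

\emph{Proof.} The minimum of two central majorants is a central majorant, as one sees by cutting with a central projection. So the central majorants form a decreasing net, whose limit is $c(g)$. The stated properties are clear for invertible $h$, and follow in general because $c$ is norm continuous.

Let $q$ be the spectral projection of $g$ for $[0,r]$ and $p$ its central support. Two projections with non-orthogonal central supports have nonzero equivalent subprojections. So for $s>f(r)$ the spectral projection for $[s,+\infty)$ is orthogonal to $p$. Hence $gp\leq f(r)p$. By minimality $c(g)p\leq f(r)p$, and so $c(g)q\leq f(r)q$. It remains to cut the spectrum of $g$ into short intervals. $\square$\medskip

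For a finite-dimensional boundary Theorems \ref{T1} and \ref{T2} give an explicit list, in which the dynamics on the boundary is a free parameter.

\begin{corollary}\label{fin}
Let $\dim\M<+\infty$. The extensions of $\Phi^0_t$ are exactly the semigroups (\ref{went}) obtained from the following data:
\begin{itemize}
\item a $C^*$-algebra $\N$ with $\dim\N\leq\dim\M$ and a unital CP map $J:\N\to\M$;
\item an entrance law with values in $\N$ such that $N_1(I)$ is invertible and $\sup_{\la\geq1}\|D_{F_\la J}(x)\|<+\infty$ for all $x\in\N$;
\item an arbitrary Lindblad generator $L'$ on $\N$ with $L'(1)=0$.
\end{itemize}
Here $L_\la=L'+L^0-F_\la J$, where $L^0$ is any fixed Hermitian preserving map such that $D_{L^0}=\lim_{\la\to+\infty}D_{F_\la J}$ and $L^0(1)=-N_1(I)$.
\end{corollary}

\emph{Proof.} By Theorems \ref{T1} and \ref{T2} it suffices to list the Wentzell systems on such algebras $\N$. The kernels $D_{F_\la J}$ increase with $\la$. So all the maps $L-F_\la J$ are Lindblad generators if and only if these kernels are bounded and $D_L$ dominates their limit. The kernels of Hermitian preserving maps form a finite-dimensional real space, so the limit is $D_{L^0}$ for some $L^0$. Adding a map $x\mapsto hx+xh$ adjusts $L^0(1)$ without changing the kernel. Now put $L'=L-L^0$. $\square$\medskip

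Let $\Pi:\B(\H)\to\M$ be a normal unital CP map such that $\Pi R^0_1(I)$ is invertible. The Wentzell system
$$
\N=\M,\quad J=\id,\quad N_\la=\Pi R^0_\la,\quad L_\la=\Pi P_\la-\id
$$
describes an \emph{instantaneous return} through the channel $\Pi$. Extensions of this kind are considered in \cite{BP,H-exc,SHW}. They are dense among all extensions.

\begin{corollary}
For every extension $\Phi_t$ there is a sequence of instantaneous return extensions converging to $\Phi_t$ for each $t$, strongly and in the ECD norm induced by any discrete operator.
\end{corollary}

\emph{Proof.} Take $W_\la$ from Lemma \ref{first}, a state $\sigma$ and $\mu>1$. Put $\Pi=(\mu-1)W_\mu+\mu^{-1}\Tr(\sigma\,\cdot)1$. The corresponding extension has $W^{(\mu)}_1=\sum_n(\Pi P_1)^n\Pi R^0_1$. Replacing $\Pi$ by its first summand and using (\ref{inter}) twice, we get
$$
W^{(\mu)}_1\succeq\Theta_{\mu,1}^{-1}(\mu-1)W_\mu R^0_1=\Theta_{1,\mu}(\Theta_{\mu,1}W_1-W_\mu)=(\mu-1)W_1R^0_\mu.
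$$
So for any state $\rho$ the state $(R^{(\mu)}_1)_*(\rho)$ dominates an operator which tends to the state $(R_1)_*(\rho)$ as $\mu\to+\infty$. Hence it has the same limit. The Trotter--Kato theorem \cite{EN} gives strong convergence, which implies convergence in the ECD norm by \cite[Proposition 3]{SCT}. $\square$

\section{Semigroups obeying a linear speed limit}

We now determine which QDS are obtained from a GKLS equation by imposing a boundary condition. Let $\dim\H=+\infty$.

\begin{theorem}\label{T3}
For a QDS $\Phi_t$ with generator $S$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item there are a discrete operator $G$ and $c>0$ such that $\|\Phi_t-\id\|^G_{\diamond,E}\leq ct\sqrt{1+E}$ for all $t,E>0$;
\item $\liminf_{t\to0^+}t^{-1}\|\Phi_t(\rho)-\rho\|_1<+\infty$ for at least one pure state $\rho$;
\item $\Phi_t$ is an extension of the minimal semigroup of a GKLS pair, i.e. it either is this semigroup or is obtained from it by formula (\ref{krein}).
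\end{enumerate}
Suppose that $\D(S)$ contains $\kb{\psi}{\varphi}$ for all $\varphi,\psi$ in a dense subspace $\D_0$, as happens if $S$ is defined on the states of finite energy. Then the pair can be chosen so that $\D_0\subseteq\D(K)$ and (\ref{form}) holds on $\D_0$.
\end{theorem}

An algebraic representation (\ref{form}) on $\D_0$ is known (see \cite{H-cov}). What we need in addition is that $K$ is a generator and that $\Phi_t$ dominates the minimal semigroup.\smallskip

\emph{Proof.} The implication $\rm(i)\Rightarrow(ii)$ follows by taking a ground state of $G$, and $\rm(ii)\Rightarrow(iii)$ follows from Lemma \ref{unit} below.

If (iii) holds, then $\Phi_t\succeq C_t(\cdot)C_t^*$. Choose an orthonormal basis $\tau_k\in\D(K)$ and eigenvalues $E_k$ such that $c_0^2=\sum_k\|K\tau_k\|^2/(1+E_k)$ is finite. Let $G=\sum_kE_k\kb{\tau_k}{\tau_k}$. For a unit vector $\eta=\sum_k\tau_k\otimes\eta_k$ of energy at most $E$ and $\eta'=(C_t\otimes I)\eta$ we have
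$$
\|\eta'-\eta\|\leq t\sum_k\|K\tau_k\|\|\eta_k\|\leq c_0t\sqrt{1+E}.
$$
The operator $\Phi_t\otimes\id(\kb{\eta}{\eta})-\kb{\eta'}{\eta'}$ is positive and has trace $1-\|\eta'\|^2$. This gives (i) with $c=4c_0$.

For the last assertion take $K$ from Lemma \ref{unit} with $\psi\in\D_0$, so that $\D_0\subseteq\D(K)$. If $\E=0$, there is nothing more to prove. Otherwise Lemma \ref{first} and Proposition \ref{exit}A give $R_\la=R^K_\la+P_\la W_\la$ with $W_\la:\B(\H)\to\B(\E)$. Let $\Pi$ be a pointwise weak$^*$ cluster point of $\mu W_\mu$ as $\mu\to+\infty$. Then $W_\la=\Pi R_\la$ by (\ref{W}).

Let $\Pi_0(X)=\sum_kM_k^*XM_k$ be the normal part of $\Pi$. It agrees with $\Pi$ on compact operators, and $\Pi\succeq\Pi_0$. The operators $K$ and $V_k=M_kj$ form a GKLS pair with $Z_\la=P_\la\Pi_0$. Hence $R_\la\succeq R^K_\la+Z_\la R_\la$, and iteration gives $R_\la\succeq R^0_\la$. For $\varphi\in\D_0$ we obtain from (\ref{P-ne})
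\begin{align*}
\Tr XS(\kb{\varphi}{\varphi})&=\lim_{\mu\to+\infty}\mu\ip{\varphi}{(\mu R_\mu(X)-X)\varphi}\\
&=\ip{K\varphi}{X\varphi}+\ip{\varphi}{XK\varphi}+\ip{j\varphi}{\Pi(X)j\varphi}.
\end{align*}
Taking $X$ compact and polarizing, we get (\ref{form}). $\square$\medskip

The following lemma is proved in the Appendix. The use of a reference vector to extract $K$ goes back to Davies \cite{D79}, who took an invariant pure state.

\begin{lemma}\label{unit}
If condition (ii) of Theorem \ref{T3} holds for $\rho=\kb{\psi}{\psi}$, then $\Phi_t$ is an extension of a no-event semigroup. If $\rho\in\D(S)$, this semigroup can be chosen so that every $\varphi$ with $\kb{\varphi}{\psi}\in\D(S)$ lies in $\D(K)$ and
\begin{equation}\label{K}
K\varphi=S(\kb{\varphi}{\psi})\psi-\tfrac12\ip{\psi}{S(\rho)\psi}\varphi.
\end{equation}
\end{lemma}

\begin{remark}
Two cases remain outside our results. First, some QDS dominate no no-event semigroup, for instance those given by the $E_0$-semigroups of type III \cite{Arv}. By Theorem \ref{T3} such semigroups are exactly those under which every pure state has infinite initial speed. Second, for an unbounded boundary operator on a noncommutative exit algebra we have formula (\ref{krein}), but we do not claim that a local time exists.
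\end{remark}

\section{Examples}

\subsection{Symmetric Hamiltonians}

Let $H$ be a densely defined symmetric operator. Von Neumann's theory lists the reversible dynamics compatible with $H$. We can now list all the Markovian ones. Say that a QDS is \emph{generated by $H$} if its generator satisfies
$$
S(\kb{\psi}{\varphi})=-i\left(\kb{H\psi}{\varphi}-\kb{\psi}{H\varphi}\right),\qquad\varphi,\psi\in\D(H).
$$

\begin{property}
The QDS generated by $H$ are exactly the extensions of the no-event semigroups with $K\supseteq-iH$. If $n=\dim\ker(H^*+i)$ is finite, then $\dim\E\leq n$ for each such $K$. In this case a QDS generated by $H$ either is implemented by isometries or is given by Corollary \ref{fin} with $\M=\B(\E)$.
\end{property}

The operators $K$ are parametrized, through their Cayley transforms, by the contractions between the two deficiency spaces of $H$ \cite{Phi}. The self-adjoint extensions correspond to unitary maps.\smallskip

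\emph{Proof.} Let $\Phi_t$ be generated by $H$ and let $\psi\in\D(H)$ be a unit vector. Formula (\ref{K}) gives $K\supseteq-iH+i\ip{\psi}{H\psi}$. The constant is removed by changing the phase of $C_t$.

Conversely, if $K\supseteq-iH$, then $j$ vanishes on $\D(H)$. So the no-event semigroup loses trace $o(t)$ on $\kb{\varphi}{\varphi}$, $\varphi\in\D(H)$, and all its extensions are generated by $H$. The bounded operator $j(I-K)^{-1}$ has dense range in $\E$ and vanishes on $(I+iH)\D(H)$, whose closure has codimension $n$. $\square$

\subsection{Quantum birth processes}

Consider first the birth process studied in \cite{D77,SHW}:
$$
V=\sum_{n\geq0}\sqrt{r_n}\,\kb{n+1}{n},\qquad K=-\frac12\sum_{n\geq0}r_n\kb{n}{n},\qquad\sum_{n\geq0}r_n^{-1}<+\infty.
$$
The rotations $|n\rangle\mapsto e^{in\phi}|n\rangle$ commute with the minimal semigroup. By Lemma \ref{tail} they induce a continuous action of the circle on $\M$. By Proposition \ref{exit}B the fixed elements correspond to the diagonal solutions of $(\la+r_n)X_{nn}=r_nX_{n+1,n+1}$, so they are scalars. Hence each nonzero spectral subspace of the action is spanned by a unitary, and the spectrum is a subgroup of $\mathbb{Z}$. So $\M$ is generated by one unitary and is commutative. By Theorem \ref{T2}C, \emph{every} trace preserving solution of this master equation has the form (\ref{went}) with a classical Markov semigroup on the boundary.\smallskip

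Now let the particle carry an internal space $\K$ on which the master equation does not act. Take $\H=\ell^2\otimes\K$ and
$$
V_n=2^{n/2}\kb{n+1}{n}\otimes I_\K,\quad n\geq0,\qquad K=-\frac12\sum_{n\geq0}2^n\kb{n}{n}\otimes I_\K.
$$
The deficiency space consists of the block diagonal operators with $(\la+2^n)X_{nn}=2^nX_{n+1,n+1}$. Hence $\M=\B(\K)$ and
$$
P_\la(b)=\sum_nh_n(\la)\kb{n}{n}\otimes b,\qquad h_n(\la)=\prod_{k\geq n}(1+2^{-k}\la)^{-1}.
$$
Let excursions start from every level at the unit rate: $N_\la(X)=\sum_n\langle n|R^0_\la(X)|n\rangle$. The series converges, since
$$
\la N_\la(I)=f(\la)\doteq\sum_n(1-h_n(\la))\leq4\la.
$$
We have $F_\la=(f(\la)-f(1))\id$. So for the Heisenberg generator $L'$ of an \emph{arbitrary} QDS on $\T(\K)$ we obtain a Wentzell system with $J=\id$ and $L_\la=L'-f(\la)$. It gives the solution
$$
R_\la=R^0_\la+P_\la\,(f(\la)-L')^{-1}N_\la.
$$
Here $f(\la)\to+\infty$, so the total rate of excursions is infinite. The particle is reflected at infinity, and its internal state evolves there according to $L'$.

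Different $L'$ give different solutions, because $N_\la$ is onto and $P_\la$ is injective. So the solutions of this one equation contain a copy of the set of all QDS on $\T(\K)$. This explains why an explicit list like Corollary \ref{fin} cannot be expected for general boundaries. If $\dim\K<+\infty$, then by \cite[Corollary 1]{SH} all these semigroups are differentiable, with the same derivative, in the ECD norm induced by $G=\sum_n(8^n-1)\kb{n}{n}\otimes I_\K$.

\section*{Appendix: Proof of Lemma \ref{unit}}

Let $h$ run over a sequence tending to zero along which $\|\Phi_h(\rho)-\rho\|_1=O(h)$. Then $p_h=\ip{\psi}{\Phi_h(\rho)\psi}=1-O(h)$, and we may assume that $p_h>0$. Put
$$
X_h\varphi=p_h^{-1/2}\,\Phi_h(\kb{\varphi}{\psi})\psi.
$$
If $M_k$ are Kraus operators of $\Phi_h$, then $X_h=\sum_kp_h^{-1/2}\ip{M_k\psi}{\psi}M_k$, and the coefficients form a unit vector in $\ell^2$. Hence $X_h$ is a contraction and
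\begin{equation}\label{dom}
\Phi_{kh}\succeq X_h^k(\cdot)X_h^{*k},\qquad k\in\mathbb{N}.
\end{equation}
Also $\|X_h\psi-\psi\|=O(h)$, so $\|X_h^k\psi-\psi\|=O(kh)$.

We claim that for every $\varphi$
$$
\varepsilon_\varphi(t)\doteq\sup_{kh\leq t}\|X_h^k\varphi-\varphi\|\to0\quad\textrm{as}\quad t\to0^+.
$$
Let $Y_n=X_{h_n}^{k_n}$ with $k_nh_n\to0$. By (\ref{dom}) and the strong continuity of $\Phi_t$, the distance from $Y_n\varphi$ to the line $\mathbb{C}\varphi$ tends to zero for every $\varphi$. For nonzero $\varphi\perp\psi$ we thus have
$$
Y_n\varphi=\alpha_n\varphi+o(1),\qquad Y_n(\varphi+\psi)=\alpha'_n(\varphi+\psi)+o(1).
$$
Since $Y_n\psi\to\psi$, it follows that $\alpha_n'\to1$ and $\alpha_n\to1$. This proves the claim.

For fixed $t$ and $\varphi$ the vectors $X_h^{[t/h]}\varphi$ lie in a compact set. Indeed, for a finite rank projection $q$ relation (\ref{dom}) gives
$$
\|(I-q)X_h^k\varphi\|^2\leq\Tr(I-q)\Phi_{kh}(\kb{\varphi}{\varphi}),
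$$
and the set $\{\Phi_s(\kb{\varphi}{\varphi})\,|\,s\leq t\}$ is compact. So the strong limits $C_t=\lim_hX_h^{[t/h]}$ exist along a fixed free ultrafilter. They form a semigroup, because $X_h\to I$ strongly and $[(t+s)/h]-[t/h]-[s/h]$ is $0$ or $1$. It is strongly continuous, because $\|C_t\varphi-\varphi\|\leq\varepsilon_\varphi(t)$. Relation (\ref{dom}) gives $\Phi_t\succeq C_t(\cdot)C_t^*$.

Finally, let $\rho$ and $\kb{\varphi}{\psi}$ lie in $\D(S)$. Then $\eta_h=(X_h\varphi-\varphi)/h$ converges to the r.h.s. $\eta$ of (\ref{K}). Since $X_h^k\varphi-\varphi=h\sum_{i<k}X_h^i\eta_h$, we obtain
$$
\|C_t\varphi-\varphi-t\eta\|\leq t\,\varepsilon_\eta(t).
$$
Thus $\varphi\in\D(K)$ and $K\varphi=\eta$. $\square$

\end{document}
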